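\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{First}{Theorem \ref{main}}
\newtheorem*{Second}{Corollary \ref{crit}}
\newtheorem*{Third}{Corollary \ref{cones}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Asymptotic dimension, growth and flat balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Papasoglu, a graph of growth $o(r^{k+1})$ has asymptotic dimension at most $k$. We prove the same for growth $o(r^{k+1}e^{cJ(r)})$, where $J(r)$ measures how far the balls of the graph are from $(k+1)$-dimensional normed balls, summed over the scales up to $r$. Thus the conclusion persists at the critical growth $O(r^{k+1})$ unless there are almost flat balls of every large radius, and for uniformly non-flat graphs it persists beyond the exponent $k+1$. The factor $e^{cJ(r)}$ is optimal up to the value of $c$.
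\end{abstract}
\maketitle

\section{Introduction}

A metric space $X$ has \textit{asymptotic dimension} at most $k$ if for each $m>0$ it admits a cover by uniformly bounded sets such that no $m$-ball meets more than $k+1$ of them. The notion is due to Gromov \cite{Gr}; see \cite{BD} for a survey. We study its relation to the \textit{growth function} of a connected, locally finite graph,
$$\gamma(r)=\sup_x |B_x(r)|,$$
where $B_x(r)$ is the set of vertices at distance at most $r$ from the vertex $x$.

Bonamy et al \cite{Bo} proved that polynomial growth forces finite asymptotic dimension. Papasoglu \cite{P} found the right exponent: if $\gamma(r)=o(r^{k+1})$ then $\asdim G\le k$. His bound has been extended to Borel graphs by Bernshteyn and Yu \cite{BY} (see also \cite{GMRS}), to metric measure spaces by Yu and Zhu \cite{YZ}, and to groupoids by Austad and B\"onicke \cite{AB}. The case of equality between dimension and growth is studied in \cite{YZ} for covers of nilmanifolds and under nonnegative Ricci curvature.

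All these bounds stop short of growth $r^{k+1}$, because of $\mathbb Z^{k+1}$. We show that near this growth rate the only obstruction is the presence of balls that look like those of a lattice.

\begin{Def}
Fix $k\ge 0$. A ball $B_x(r)$ is \textit{$\epsilon$-flat} if there are a ball $\mathbb B$ of radius $r$ in a $(k+1)$-dimensional normed space and a measurable map $\psi:\mathbb B\to B_x(r)$ such that
\begin{enumerate}
\item $\big|\,d(\psi(y),\psi(y'))-\|y-y'\|\,\big|\le\epsilon r$ for all $y,y'\in \mathbb B$;
\item the image under $\psi$ of the uniform distribution on $\mathbb B$ is within $\epsilon$, in total variation, of the uniform distribution on $B_x(r)$.
\end{enumerate}
Let $\beta(r)$ be the infimum of the $\epsilon\le 1$ for which at least one ball of radius $r$ is $\epsilon$-flat, with $\beta(r)=1$ if there is no such $\epsilon$. We put $p=2k+8$ and
$$\beta_j=\sup_{2^j\le r<2^{j+1}}\beta(r),\qquad J(r)=\sum_{1\le 2^j\le r}\beta_j^{\,p}.$$
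\end{Def}

Our main result is the following.

\begin{First}
For every $k\geq 0$ there is $c>0$ such that every connected locally finite graph $G$ with
$$\liminf_{r\to\infty}\frac{\gamma(r)}{r^{k+1}e^{cJ(r)}}=0$$
satisfies $\asdim G\le k$.
\end{First}

Since $J\ge0$, this contains the theorem of \cite{P}. It also applies at and above the critical exponent.

\begin{Second}
Each of the following implies $\asdim G\le k$.
\begin{enumerate}
\item $\liminf \gamma(r)/r^{k+1}<\infty$ and $\sum_j\beta_j^{\,p}=\infty$. The latter holds as soon as $\beta(r)$ does not tend to $0$.
\item $\beta(r)\ge\epsilon$ for all large $r$, and $\liminf\gamma(r)/r^{k+1+c\epsilon^p}=0$.
\end{enumerate}
\end{Second}

The next consequence does not mention $\beta$. For a manifold, $\gamma(r)$ denotes the supremum of the volumes of the $r$-balls.

\begin{Third}
Let $X$ be a connected locally finite graph, or a Riemannian manifold whose unit balls have volume bounded away from $0$. Suppose that $\liminf\log\gamma(r)/\log r\le k+1$. Then $\asdim X\le k$, or some asymptotic cone of $X$ contains an isometric copy of a $(k+1)$-dimensional normed space.
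\end{Third}

Theorem \ref{sharp} shows that Theorem \ref{main} fails if $c$ is replaced by a large constant. It also shows that in Corollary \ref{crit}(1) one cannot replace $r^{k+1}$ by $r^{k+1}\omega(r)$ for any $\omega(r)\to\infty$.

The principle that non-flatness forces extra volume goes back to Bishop and Jones \cite{BJ} for planar continua. It was extended to higher dimensional subsets of Euclidean space by David \cite{D} and Villa \cite{V}, and to metric continua by Azzam \cite{Az}. David and Le Donne \cite{DL} found rectifiable pieces in compact spaces of topological dimension $n$ with finite Hausdorff $n$-measure and positive lower density. Our graphs need not be doubling, and they may have infinite Assouad--Nagata dimension \cite{P}. The proof uses an upper bound for $\gamma$ at a single radius.

In Section 2 we start from Papasoglu's minimal separating sets and show that, at critical volume, an obstruction to dimension $k$ contains a large bilipschitz piece of $\mathbb Z^{k+1}$. In Section 3 we show that such a piece gives $\epsilon$-flat balls at all but boundedly many scales. Section 4 iterates this over blocks of scales.

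\section{Large bilipschitz pieces.}

Throughout, $n=k+1$ and $V$ is a metric space whose closed balls $B_x(r)$ are finite. The definitions of $\gamma,\beta,J$ make sense for $V$. For $y\in\mathbb R^n$, $|y|$ is the sup norm.

\begin{Def}
An \textit{$s$-path} is a finite sequence of points with consecutive distances at most $s$. The \textit{$s$-components} of a set are the classes of points joined by $s$-paths in that set. A set is \textit{$(s,D)$-colourable} if it has a colouring by $1,\dots,n$ in which the $s$-components of each colour class have diameter at most $D$.
\end{Def}

If for every $s\geq 1$ the space $V$ is $(s,D)$-colourable for some $D$, then $\asdim V\le k$, since a ball of radius $s/2$ meets at most one component of each colour. By compactness, a set is $(s,D)$-colourable if all its finite subsets are.

The first lemma is the minimal separator argument of \cite{P}.

\begin{Lem}\label{sep}
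Let $X\subset V$ be finite, $h>0$, $N\ge1$ an integer and $\rho\ge Nh$. There is $Y\subset X$ such that the $h$-components of $X\setminus Y$ have diameter at most $2\rho$, and
$$|Y\cap B_x(\rho-Nh)|\le |X\cap B_x(\rho)|/N\quad\text{for all }x\in V.$$
\end{Lem}

\begin{proof}
Take $Y$ of least cardinality with the first property. Among the annuli $\{z\in X:\rho-ih<d(x,z)\le\rho-(i-1)h\}$, $1\le i\le N$, let $A$ be the smallest. Put $Y'=(Y\setminus B_x(\rho-Nh))\cup A$. An $h$-path cannot jump over $A$, so each $h$-component of $X\setminus Y'$ lies in $B_x(\rho)$ or misses $Y$. Hence $|Y'|\ge|Y|$, and $|Y\cap B_x(\rho-Nh)|\le|A|$.
\end{proof}

\begin{Lem}\label{cluster}
Let $S\subset V$ be finite. Suppose each $a\in S$ has a radius $r_a>0$ such that no $b\in S$ satisfies $r_a<d(a,b)\le10r_a$. Then there is $S'\subset S$ such that the balls $B_a(r_a)$, $a\in S'$, cover $S$, and $d(a,b)>10\max(r_a,r_b)$ for distinct $a,b\in S'$.
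\end{Lem}

\begin{proof}
Go through $S$ in order of nonincreasing radius, and select each point that is not in the ball of a point already selected.
\end{proof}

A \textit{segment} is a set of consecutive points of $\mathbb Z^n$ on a line parallel to an axis. It may be a single point.

\begin{Lem}\label{corridor}
Let $Q=\{1,\dots,R\}^n$ and let $w\ge0$ be a weight on $Q$ of total mass at most $M_1R^n$. There are an integer $\Lambda=\Lambda(n,M_1)$ and $Q_0\subset Q$ with $|Q_0|\ge\frac34R^n$, such that any $y,y'\in Q_0$ are joined in $Q$ by a path made of $2n$ segments and of weight at most $\Lambda(|y-y'|+1)$. In particular $w\le\Lambda$ on $Q_0$.
\end{Lem}

\begin{proof}
Let $E_0$ be the union of the segments in $Q$ on which the mean of $w$ exceeds $\lambda$. Let $E_i\supset E_{i-1}$ be the union of the segments in direction $i$ in which $E_{i-1}$ has density at least $1/2$. A finite family of intervals has a subfamily with the same union and multiplicity at most $2$. So $|E_0|\le2nM_1R^n/\lambda$ and $|E_i|\le4|E_{i-1}|$. Fix an integer $\lambda=\lambda(n,M_1)$ that makes $|E_n|\le R^n/4$, and let $Q_0=Q\setminus E_n$.

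We claim that if $y,y'\notin E_i$ agree in the coordinates after the $i$-th, they are joined by $2i$ segments of length at most $|y-y'|$ with endpoints outside $E_0$. For $i=0$ there is nothing to prove. For $i\geq 1$, consider the segments in direction $i$ through $y$ and through $y'$ whose $i$-th coordinate runs from $y_i$ to $y_i'$. In both, $E_{i-1}$ has density less than $1/2$. So they contain points outside $E_{i-1}$ with the same $i$-th coordinate, and we apply induction to these. The lemma follows with $\Lambda=2n\lambda$.
\end{proof}

\begin{Prop}\label{piece}
For every $M\geq 1$ there are $K_0,c_0>0$, depending only on $n,M$, with the following property. Let $K\ge K_0$ and let $T$ be a finite metric space which is not $(1,K)$-colourable and whose $K$-balls have at most $MK^n$ points. Then there are $\Sigma\subset T$ and a $1$-Lipschitz map $f:T\to\mathbb R^n$ such that
\begin{equation}\label{bilip}
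\diam\Sigma\le K,\qquad|\Sigma|\ge c_0K^n,\qquad |f(a)-f(b)|\ge\max\{1,c_0d(a,b)\}
\end{equation}
for all distinct $a,b\in\Sigma$.
\end{Prop}

We will colour all of $T$ except for some fibres of a map to $\mathbb Z^n$. A point of such a fibre can be coloured too, unless it stays close to the nearby fibres, and points that do stay close give $\Sigma$. Comparing nearby fibres is an idea from the slicing proof of rectifiability of currents \cite{AK}. The signed labels below are those of Tucker's lemma, and Step 6 is a variant of Jones' argument in \cite{J}.

\begin{proof}
We choose $\eta\le1/8$ small in terms of $n$, then an integer $N$ large in terms of $n,M,\eta$, and then $K_0$ large. Put
$$R=\lfloor K/(12(n+1)N)\rfloor,\qquad h=3R,\qquad Q=\{1,\dots,R\}^n.$$
Points are \textit{adjacent} if their distance is at most $1$, and `component' means $1$-component.

\smallskip
\textit{Step 1. Thick separators.}
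Let $Y_0=T$. For $1\le i\le n$ obtain $Y_i\subset Y_{i-1}$ from Lemma \ref{sep} with $\rho=(n+2-i)Nh\le K/4$. The $h$-components of $C_i=Y_{i-1}\setminus Y_i$ have diameter at most $K/2$, and $Y=Y_n$ satisfies
\begin{equation}\label{count}
|Y\cap B_x(Nh)|\le MK^n/N^n\le M_1R^n,\qquad M_1=(24(n+1))^nM.
\end{equation}
Note that $M_1$ is independent of $N$. Define $f=(f_i)$ and $F=(F_i)$ by
$$f_i(x)=\min\{d(x,C_i),R\},\qquad F_i(x)=\lfloor f_i(x)\rfloor.$$
The values of $F_i$ at adjacent points differ by at most $1$.

We claim that $Y$ has no colouring with the following property:
\begin{itemize}
\item[$(*)$] each component of colour $i$ has diameter at most $K$, and does not meet both $\{F_i\le1\}$ and $\{F_i=R\}$.
\end{itemize}
Given such a colouring, extend it by giving colour $i$ to $C_i$. Consider a component of colour $i$ in $T$ that meets $C_i$. It has no point with $F_i=R$, since the part of a $1$-path to that point after its last visit to $C_i$ would contradict $(*)$. So it lies within distance $R$ of $C_i$. As $2R+1\le h$, it lies within distance $R$ of a single $h$-component of $C_i$, and has diameter at most $K/2+2R\le K$. Thus $T$ would be $(1,K)$-colourable, and the claim follows.

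\smallskip
\textit{Step 2. Isolating the thick part.}
Call $a\in Y$ \textit{thick} if $|Y\cap B_a(R)|\ge\eta R^n$. Since $N$ is large, \eqref{count} gives for each thick $a$ a radius $r_a\in\{100R,100^2R,\dots\}$ with $11r_a\le Nh$ and
\begin{equation}\label{annulus}
|\{x\in Y:r_a/2<d(a,x)\le11r_a\}|<\eta R^n.
\end{equation}
No thick $b$ has $r_a<d(a,b)\le10r_a$. Apply Lemma \ref{cluster} to the thick points and call the selected ones \textit{centres}. The sets $Y\cap B_a(4r_a)$ for different centres are more than $R$ apart.

Fix a centre $a$. Put $U=Y\cap B_a(4r_a)$ and $U_y=U\cap F^{-1}(y)$. Apply Lemma \ref{corridor} to $w(y)=|U_y|$ to get $Q_0$ and $\Lambda$, and let $\Lambda'=10^{\Lambda+3}n\Lambda$. For $y\in Q_0$, call $b\in U_y$ \textit{persistent} if
$$d(b,U_{y'})\le\Lambda'|y-y'|\quad\text{for all }y'\in Q_0\text{ with }U_{y'}\ne\emptyset.$$
Let $Q_1$ be the set of $y\in Q_0$ for which $U_y$ contains a persistent point. We show that $|Q_1|\ge R^n/4$ for some centre. Assuming the contrary, Steps 3--5 construct a colouring with property $(*)$.

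\smallskip
\textit{Step 3. Choice of a fibre.}
For a centre $a$ let $g_a(x)=\lfloor d(a,x)\rfloor$. Choose $y\in Q$ and $t_a\in\{3r_a+1,\dots,4r_a\}$ uniformly and independently, and put
$$S_j(a)=\{x\in U:\ g_a(x)=t_a-j,\ F_i(x)=y_i\text{ for all }i<j\},\quad 1\le j\le n.$$
By \eqref{annulus}, the expectation of $|S_j(a)|$ is at most $\eta R^{n-j}$, and $U_y\not\subset B_a(r_a)$ has probability at most $\eta$. Also $y\in Q_0\setminus Q_1$ with probability at least $1/2$. By Markov's inequality we can fix $y=y(a)$ and $t_a$ so that
$$y\in Q_0\setminus Q_1,\qquad U_y\subset B_a(r_a),\qquad|S_j(a)|\le4n\eta R^{n-j}\ \text{ for all }j.$$

\smallskip
\textit{Step 4. Colouring outside the chosen fibres.}
Let $O_0$ be the set of $x\in Y$ with $g_a(x)\ge t_a$ for all centres $a$. It contains no thick point, so $|O_0\cap B_x(R/2)|<\eta R^n$ for all $x$. Let $N'=\lfloor R/(4n)\rfloor$. For $j=1,\dots,n$, apply Lemma \ref{sep} to $O_{j-1}$, with $1,N',(n-j+1)N'$ in place of $h,N,\rho$. Call the resulting subset $W_j$, and put
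$$O_j=W_j\cup\bigcup_aS_j(a).$$
A ball of radius $R/4$ meets $S_j(a)$ for at most one $a$. By induction,
$$|O_j\cap B_x((n-j)N')|\le C\eta R^{n-j}\quad\text{for all }x,$$
where $C$ depends only on $n$. We take $\eta<1/C$, so that $O_n=\emptyset$.

Call the points of $O_0$ and of the $S_j(a)$ \textit{outer}, and the other points of $Y$ \textit{inner}. The sets $O_0$ and $S_j(a)$ are pairwise disjoint and $O_n=\emptyset$, so the sets $O_{j-1}\setminus W_j$ partition the outer points. Give colour $j$ to $O_{j-1}\setminus W_j$. Its components have diameter at most $R/2$, and its points satisfy $g_a\ge t_a-j+1$ for every centre $a$.

An inner point $x$ has $g_a(x)<t_a$ for exactly one centre $a$. Let $y=y(a)$. If $F(x)\ne y$, colour $x$ by the least $j$ with $F_j(x)\ne y_j$. Since $x\notin S_1(a)\cup\dots\cup S_j(a)$, we have $g_a(x)\le t_a-j-1$. So inner and outer points of the same colour are never adjacent. Only the fibres $U_{y(a)}$ remain uncoloured.

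\smallskip
\textit{Step 5. Colouring the fibres.}
Fix a centre $a$ and let $y=y(a)$. A \textit{label} is one of $\pm1,\dots,\pm n$, and its colour is its absolute value. The label $\pm j$ at $x$ is \textit{compatible} with $z\in Q$ if $\pm(F_j(x)-z_j)>0$. We use two facts.
\begin{enumerate}
\item[(i)] If the labels of two adjacent points are compatible with the same $z$, they are not opposite.
\item[(ii)] If $F(x)$ is not on a segment $[z,z']$, some label at $x$ is compatible with both $z$ and $z'$.
\end{enumerate}
Attach signs to the colours of the inner points of $U\setminus U_y$ to make them labels compatible with $y$.

Let $b\in U_y$. It is not persistent, so there is $y'\in Q_0$ such that $\delta=|y-y'|\ge1$ and
$$\Lambda'\delta<d(b,U_{y'})\le8r_a.$$
As $|U_y|\le\Lambda$, there is $s_b=10^{i+1}n\Lambda\delta$, with $0\le i\le\Lambda$, such that no $b'\in U_y$ has $s_b<d(b,b')\le10s_b$. Since $100s_b\le\Lambda'\delta$, the ball $B_b(2s_b)$ misses $U_{y'}$ and lies in $B_a(2r_a)$.

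Let $y=z^0,z^1,\dots,z^{2n}=y'$ be the corners of the path given by Lemma \ref{corridor}. At most $2\Lambda\delta$ points of $U$ are mapped by $F$ to this path. There are $s_b\ge10n\Lambda\delta$ shells
$$\{x\in U:\lceil d(b,x)\rceil=e\},\qquad s_b<e\le2s_b,$$
so some $2n$ consecutive shells contain none of these points. Number them $1,\dots,2n$ from the outside in. On shell $l$ use labels compatible with both $z^{l-1}$ and $z^l$, by (ii). On the part of $U$ enclosed by the last shell use labels compatible with $y'$. This part contains $U\cap B_b(s_b)$.

Make this change for each $b$ selected from $U_y$ by Lemma \ref{cluster}, with radii $s_b$. The corresponding balls $B_b(2s_b)$ are more than $1$ apart, and more than $1$ from the outer points. All inner points of $U$ now have labels, and any two adjacent ones have labels compatible with a common element of $Q$. By (i), the sign is constant on each inner component of colour $j$. If it is positive then $F_j\ge2$ on the component, and if it is negative then $F_j<R$. The component lies in $U$, so its diameter is at most $8r_a\le K$.

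Do this for every centre. Outer components also satisfy $(*)$, because their diameter is at most $R/2$. This contradicts Step 1. Hence $|Q_1|\ge R^n/4$ for some centre, which we now fix.

\smallskip
\textit{Step 6. Extracting $\Sigma$.}
For $y\in Q_1$ choose a persistent point $\phi(y)\in U_y$. Call $l\in\mathbb Z$ \textit{critical} for $y$ if $2^{l-1}\le d(\phi(y),x)<2^{l+2}$ for some $x\in U_y$. Each $y$ has at most $3\Lambda$ critical integers.

Independently for each $l$ we define a random set $H_l\subset Q_1$. Take a randomly translated grid of cubes of side $\lambda_l=2^l/(4\Lambda')$. In each cube $q$ that meets $Q_1$, fix $y_q\in q\cap Q_1$ and choose $x_q\in U_{y_q}$ uniformly. Put $y\in q\cap Q_1$ in $H_l$ if $y$ lies in the concentric cube of half the side and $d(\phi(y),x_q)\le2^l/4$. By persistence, each $y$ belongs to $H_l$ with probability at least $2^{-n}/\Lambda$. So for some outcome the set
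$$Q_2=\{y\in Q_1:\ y\in H_l\text{ for all }l\text{ critical for }y\}$$
has at least $(2^n\Lambda)^{-3\Lambda}|Q_1|$ elements.

Let $y,y'\in Q_2$ be distinct, with $2^l\le d(\phi(y),\phi(y'))<2^{l+1}$. Suppose $|y-y'|<\lambda_l/4$. By persistence $U_y$ has a point within $2^l/16$ of $\phi(y')$, so $l$ is critical for $y$. Similarly it is critical for $y'$. Then $y,y'\in H_l$ lie in the same grid cube, and $d(\phi(y),\phi(y'))\le2^l/2$, a contradiction. Therefore
$$d(\phi(y),\phi(y'))\le32\Lambda'|y-y'|.$$
Let $\Sigma$ be the image under $\phi$ of a largest residue class of $Q_2$ modulo $2\mathbb Z^n$. For distinct $y,y'$ in this class,
$$|f(\phi(y))-f(\phi(y'))|\ge|y-y'|-1\ge\max\{1,|y-y'|/2\}.$$
Since $\Sigma\subset U$ and $R$ is comparable to $K$, this gives \eqref{bilip}.
\end{proof}

\section{Flat balls.}

The next proposition is a quantitative differentiation argument. Its metric part is an explicit form of the quantitative version, due to Azzam and Schul \cite{AS}, of Kirchheim's theorem \cite{K}. We also have to control the points of $V$ that are not in $\Sigma$.

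\begin{Prop}\label{flat}
Let $K\geq 1$, and let $\Sigma\subset V$ and a $1$-Lipschitz map $f:V\to\mathbb R^n$ satisfy \eqref{bilip}. Let $\mu$ be a multiple of the counting measure such that
$$\mu(B_a(1/3))\ge1,\qquad\mu(B_a(3K))\le MK^n\qquad\text{for all }a\in\Sigma.$$
There is $C=C(n,M,c_0)$ such that, for every power of two $m\ge C$, the set of $r\in[1,K]$ with $\beta(r)>C/m$ is covered by at most $Cm^{2n+5}\log m$ intervals of the form $[u,2u]$.
\end{Prop}

\begin{proof}
All constants depend only on $n,M,c_0$. Let $L$ be the power of two in $(K,2K]$. Translating $f$, we assume $f(\Sigma)\subset q_0=[0,L)^n$. Let $\tau$ range over the powers of two in $[m,L]$, and write
$$t=\tau/m,\qquad\ell=m\tau.$$
It is enough to show that, for all but $O(m^{2n+5}\log m)$ values of $\tau$, we have $\beta(r)=O(1/m)$ for every $r\in[\tau/20,\tau/10]$. We write $\mathbb E$ for the mean over $q_0$.

\smallskip
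\textit{Step 1. The measure.}
For a half-open dyadic cube $q\subset q_0$ of side $u$, put
$$V(q)=\{x\in V:f(x)\in q,\ d(x,\Sigma)\le u\},$$
and let $Z_u$ be the function equal to $\mu(V(q))/u^n$ on $q$. Disjoint subcubes of $q$ give disjoint subsets of $V(q)$. So, as $u$ decreases, $Z_u$ is a supermartingale with mean at most $M$, and $e^{-Z_u}$ is a submartingale with values in $[0,1]$. Hence
\begin{equation}\label{mart}
\mathbb E(e^{-Z_t}-e^{-Z_\tau})^2\le\mathbb Ee^{-2Z_t}-\mathbb Ee^{-2Z_\tau}.
\end{equation}

Each dyadic unit cube contains at most one point of $f(\Sigma)$, and $|\Sigma|\ge2c_1L^n$ with $c_1=2^{-n-1}c_0$. So a proportion at least $c_1$ of the cubes $q$ of side $\tau$ contain at least $c_1\tau^n$ points $f(a)$, $a\in\Sigma$. For all but $2n\tau^{n-1}$ of these points, $B_a(1/3)\subset V(q)$. These balls are disjoint and $\tau\ge m$ is large, so $Z_\tau\ge c_1/2$ on $q$. By Markov's inequality, a proportion at least $c_1/2$ of the cubes of side $\tau$ satisfy
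\begin{equation}\label{dens}
c_1/2\le Z_\tau\le2M/c_1.
\end{equation}

\smallskip
\textit{Step 2. The metric.}
Let $\pi:\mathbb R^n\to[0,L]^n$ be the $2L$-periodic folding map. Define
\begin{align*}
\Phi_b(y)&=\min_{a\in\Sigma}\big(d(b,a)+|\pi(y)-f(a)|/c_0\big),\\
\sigma(y,y')&=\max_{b\in\Sigma}|\Phi_b(y)-\Phi_b(y')|.
\end{align*}
Then $\sigma$ is a periodic pseudometric on $\mathbb R^n$ with $\sigma(y,y')\le|y-y'|/c_0$. By \eqref{bilip}, $\sigma(f(a),f(b))=d(a,b)$ for $a,b\in\Sigma$.

Let $\mathcal V$ be a $1/m$-dense subset of $\{|v|=1\}$ with $O(m^{n-1})$ elements. For $v\in\mathcal V$ let $A^v_u(y)=\sigma(y,y+uv)/u$, and let $I^v(u)=O(1)$ be the mean of $(A^v_u)^2$ over a period. By the triangle inequality $A^v_\ell(y)$ is at most the average of the numbers $A^v_t(y+itv)$, $0\le i<m^2$. Expanding the squares gives
$$\sum_{i<m^2}\big(A^v_t(y+itv)-A^v_\ell(y)\big)^2\le\sum_{i<m^2}A^v_t(y+itv)^2-m^2A^v_\ell(y)^2.$$
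The mean of the right side over a period is $m^2(I^v(t)-I^v(\ell))$. Put
$$\Delta_\tau(y)=\big(e^{-Z_t(y)}-e^{-Z_\tau(y)}\big)^2+\sum_{v\in\mathcal V}\sum_{i<m^2}\big(A^v_t(y+itv)-A^v_\ell(y)\big)^2.$$
The last estimate and \eqref{mart} telescope when summed over $\tau$, so
$$\sum_\tau\mathbb E\Delta_\tau=O(m^{n+1}\log m).$$
Thus $\mathbb E\Delta_\tau<\frac12c_1m^{-n-4}$ for all but $O(m^{2n+5}\log m)$ values of $\tau$. Fix such a $\tau$. There is a cube $q$ of side $\tau$ that satisfies \eqref{dens} and on which the mean of $\Delta_\tau$ is less than $m^{-n-4}$. Call its $m^n$ dyadic subcubes of side $t$ \textit{cells}. Every cell contains a point where $\Delta_\tau<m^{-4}$.

Let $\theta$ be the value of $Z_\tau$ on $q$, and let $V^*$ be the union of the sets $V(q')$ over all cells $q'$. The first term of $\Delta_\tau$ and \eqref{dens} give
\begin{equation}\label{unif}
\mu(V(q'))=\theta t^n(1+O(m^{-2})),\qquad\mu(V(q)\setminus V^*)=O(\tau^nm^{-2}).
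\end{equation}

\smallskip
\textit{Step 3. The norm.}
If $\Delta_\tau(y)<m^{-4}$, $v\in\mathcal V$ and $0\le i\le m$, then
\begin{equation}\label{line}
|\sigma(y,y+itv)-itA^v_\ell(y)|\le t.
\end{equation}
Indeed each of the $m^2$ steps from $y$ to $y+\ell v$ has $\sigma$-length at most $t(A^v_\ell(y)+m^{-2})$. Apply this to the first $i$ steps for the upper bound, and to the remaining steps for the lower bound.

Let $y_0$ be the centre of $q$, and define the positively homogeneous function
$$P_0(w)=|w|\,\sigma(y_0,y_0+\ell w/|w|)/\ell,\qquad P_0(0)=0.$$
Take distinct $y_1,y_2\in q$ and put $w=y_2-y_1$. Choose $y$ in the cell of $y_1$ with $\Delta_\tau(y)<m^{-4}$, choose $v\in\mathcal V$ within $1/m$ of $w/|w|$, and let $i=\lfloor|w|/t\rfloor$. Then $|y+itv-y_2|\le3t$ and $A^v_\ell(y)=P_0(w)/|w|+O(1/m)$. So \eqref{line} gives $\sigma(y_1,y_2)=P_0(w)+O(t)$. As $\sigma$ is symmetric, the same holds for $P(w)=(P_0(w)+P_0(-w))/2$.

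If $|w_0|+\dots+|w_n|=\tau/3$, the triangle inequality for $\sigma$, along the partial sums starting at $y_0$, gives $P(\sum w_i)\le\sum P(w_i)+O(t)$. By homogeneity, for all $w_0,\dots,w_n$,
$$P\Big(\sum w_i\Big)\le\sum\tilde P(w_i),\qquad\text{where }\tilde P(w)=P(w)+C'|w|/m$$
and $C'>0$ is a constant. Let $\|\cdot\|$ be the norm whose unit ball is the convex hull of $\{\tilde P\le1\}$. By Carath\'eodory's theorem $P\le\|\cdot\|\le\tilde P$. Hence $\sigma(y_1,y_2)=\|y_1-y_2\|+O(t)$ on $q$. Points of $V^*$ are within $t$ of $\Sigma$, so
\begin{equation}\label{isom}
d(x,x')=\|f(x)-f(x')\|+O(t)\qquad(x,x'\in V^*).
\end{equation}
Clearly $\|w\|=O(|w|)$. Since $f$ is $1$-Lipschitz and $f(V^*)$ meets every cell, \eqref{isom} also gives $\|w\|\ge|w|/2$ when $m$ is large.

\smallskip
\textit{Step 4. The ball.}
Choose $x_0\in V^*$ with $|f(x_0)-y_0|\le t$ and let $r\in[\tau/20,\tau/10]$. Let $\mathbb B$ be the $\|\cdot\|$-ball of radius $r$ about $f(x_0)$. Then $\mathbb B\subset q$, its volume is comparable to $\tau^n$, and $B_{x_0}(r)\subset V(q)$.

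Call a cell \textit{interior} if it lies in the concentric ball of radius $r-C''t$. By \eqref{isom}, for a suitable constant $C''$ we have $V(q')\subset B_{x_0}(r)$ for all interior cells. The other cells that meet $\mathbb B$ or $f(B_{x_0}(r)\cap V^*)$ are within $O(t)$ of $\partial\mathbb B$, so their total volume is $O(\tau^n/m)$. Thus the interior cells fill all but a proportion $O(1/m)$ of $\mathbb B$. By \eqref{unif}, the corresponding sets $V(q')$ fill all but a proportion $O(1/m)$ of $B_{x_0}(r)$.

Let $\psi$ map each interior cell $q'$ onto the finite set $V(q')$, with measurable fibres of equal volume. Any other point of $\mathbb B$ is within $O(t)$ of an interior cell $q'$, and we send it to a fixed point of $V(q')$. Then $|f(\psi(y))-y|=O(t)$. By \eqref{isom} and \eqref{unif}, $\psi$ shows that $B_{x_0}(r)$ is $O(1/m)$-flat.
\end{proof}

\section{Graphs of critical and supercritical growth.}

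From now on constants depend only on $n$. Fix $s\ge1$. For $t\ge s$ and $v>0$, let $\mathcal P(t,v)$ be the statement
$$\text{the set }\{x\in V:|B_x(t)|<v\}\text{ is }(s,t)\text{-colourable}.$$

\begin{Lem}\label{step}
There is $C_1\ge2$ with the following property. Suppose that $t'\ge C_1t$, that $\mathcal P(t,v)$ holds, and that $\mathcal P(t',2(t'/t)^nv)$ fails. Then
$$\gamma(t')\ge(t'/t)^nv/C_1\qquad\text{and}\qquad J(t')-J(t)\le C_1.$$
\end{Lem}

\begin{proof}
There is a finite set $X$, not $(s,t')$-colourable, with $|B_x(t')|<2(t'/t)^nv$ for all $x\in X$. Let $H=\{x\in X:|B_x(t)|\ge v\}$, and let $T$ be a maximal subset of $H$ with pairwise distances greater than $2t$.

We claim that $T$ is not $(7t,t'/3)$-colourable. This is the usual finite union argument \cite{BD}. If it were, we could give each point of $H$ the colour of a point of $T$ within $2t$, obtaining a $(3t,t'/3+4t)$-colouring of $H$. Colour $X\setminus H$ using $\mathcal P(t,v)$. Along a monochromatic $s$-path, successive points of $H$ are at most $t+2s\le3t$ apart. If the path meets $H$, each of its points is within $t+s$ of one of these. So all monochromatic $s$-components have diameter at most $t'/3+8t\le t'$, a contradiction.

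Divide the metric by $7t$, and put $K=t'/(21t)$, $M=2\cdot21^n$ and $\mu=|\cdot|/v$. For $a\in T$ the balls $B_a(1/7)$ are disjoint and have measure at least $1$, while $\mu(B_a(3K))\le MK^n$. In particular $|T\cap B_a(K)|\le MK^n$. For $C_1$ large, Proposition \ref{piece} gives $\Sigma\subset T$ and $f$. Counting the balls $B_a(1/7)$, $a\in\Sigma$, we find that a ball of radius $3K$ has at least $c_0K^nv$ points. This is the first assertion.

Extend the coordinates of $f$ to $1$-Lipschitz functions on $V$, apply Proposition \ref{flat}, and return to the original metric. For every power of two $m\ge C$, there are $O(m^{2n+5}\log m)$ indices $j$ with $t<2^j\le t'$ and $\beta_j>C/m$. Since $p=2n+6$ and $\beta_j\le1$,
$$J(t')-J(t)=O\Big(1+\sum_{m=2,4,8,\dots}\frac{\log m}{m}\Big)=O(1).\qedhere$$
\end{proof}

\begin{Prop}\label{volume}
There is $c=c(n)>0$ such that, if $1\le s\le r$ and $V$ is not $(s,r)$-colourable, then
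$$\gamma(r)\ge c\,(r/s)^n\,e^{c(J(r)-J(s))}.$$
\end{Prop}

\begin{proof}
The hypothesis implies that $\gamma(t)\ge v$ whenever $t\le r$ and $\mathcal P(t,v)$ holds. The statement $\mathcal P(s,1)$ holds because its set is empty.

The function $J$ is a right-continuous step function with jumps at most $1$. Put $t_0=s$ and let $t_{i+1}$ be the least $t\le r$ with $J(t)>J(t_i)+C_1$, as long as there is one. If $t_l$ is the last term, then
$$J(r)-J(s)\le(l+1)(C_1+1).$$
Since $J(t')-J(t)\le\log_2(t'/t)+1$, we have $t_{i+1}\ge C_1t_i$. By the second assertion of Lemma \ref{step} and induction, $\mathcal P(t_i,2^i(t_i/s)^n)$ holds for all $i\le l$.

If $r<C_1t_l$, then $\gamma(r)\ge\gamma(t_l)\ge C_1^{-n}2^l(r/s)^n$. Otherwise either $\mathcal P(r,2^{l+1}(r/s)^n)$ holds, or the first assertion of Lemma \ref{step} applies to $t_l$ and $r$. In all cases $\gamma(r)\ge C_1^{-n}2^l(r/s)^n$, which proves the proposition.
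\end{proof}

\begin{Thm}\label{main}
For every $k\geq 0$ there is $c>0$ such that every connected locally finite graph $G$ with
$$\liminf_{r\to\infty}\frac{\gamma(r)}{r^{k+1}e^{cJ(r)}}=0$$
satisfies $\asdim G\le k$. The same holds for every metric space with finite balls.
\end{Thm}

\begin{proof}
Take $c$ from Proposition \ref{volume} and fix $s\geq 1$. By hypothesis the inequality of that proposition fails for some $r\ge s$. So the vertex set is $(s,r)$-colourable. As $s$ is arbitrary, $\asdim G\le k$.
\end{proof}

\begin{Cor}\label{crit}
Each of the following implies $\asdim G\le k$.
\begin{enumerate}
\item $\liminf \gamma(r)/r^{k+1}<\infty$ and $\sum_j\beta_j^{\,p}=\infty$.
\item $\beta(r)\ge\epsilon$ for all large $r$, and $\liminf\gamma(r)/r^{k+1+c\epsilon^p}=0$.
\end{enumerate}
The same holds for metric spaces with finite balls.
\end{Cor}

\begin{proof}
In the first case $J(r)\to\infty$. In the second, $J(r)-\epsilon^p\log r$ is bounded below.
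\end{proof}

\section{Asymptotic cones and sharpness.}

We allow arbitrary sequences of base points in asymptotic cones.

\begin{Cor}\label{cones}
Let $X$ be a connected locally finite graph, or a Riemannian manifold whose unit balls have volume bounded away from $0$. Suppose that $\liminf\log\gamma(r)/\log r\le k+1$. Then $\asdim X\le k$, or some asymptotic cone of $X$ contains an isometric copy of a $(k+1)$-dimensional normed space.
\end{Cor}

\begin{proof}
Let $V$ be the vertex set, or a maximal $3$-separated subset of the manifold. In the second case the unit balls about points of $V$ are disjoint, so the growth function of $V$ is at most a constant times $\gamma(r+1)$. Thus $V$ satisfies the same growth hypothesis, and it has the same asymptotic dimension and cones as $X$.

If $\asdim V>k$, Corollary \ref{crit}(2) gives $\epsilon_i$-flat balls of radii $r_i\to\infty$ with $1/r_i\le\epsilon_i\to0$. Let $\psi_i$ be the corresponding maps, defined on balls centred at $0$. By compactness of the space of $n$-dimensional normed spaces, we may assume that the norms converge. After division by $\sqrt{\epsilon_i}\,r_i\to\infty$, the radii tend to infinity and the additive errors tend to $0$. The limit of the $\psi_i$ is then an isometric embedding of the limit normed space in a cone with base points $\psi_i(0)$.
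\end{proof}

\begin{Thm}\label{sharp}
There is $C=C(k)$ with the following property. Let $S$ be any set of nonnegative integers, and let $s_j=|S\cap[0,j)|$. There is a connected graph $G$ of bounded degree with $\asdim G\ge k+1$ such that
$$\gamma(2^j)\le C\,2^{j(k+1)}(3/2)^{s_j}\ \text{ for all }j,\qquad\beta(2^{j+3})\ge1/C\ \text{ for }j\in S.$$
\end{Thm}

For these graphs $\gamma(r)\le C'r^{k+1}e^{C'J(r)}$ with $C'=C'(k)$, and $J(r)\to\infty$ if $S$ is infinite. So Theorem \ref{main} fails with $2C'$ in place of $c$. Given $\omega(r)\to\infty$, a sufficiently sparse infinite $S$ gives $\gamma(r)=O(r^{k+1}\omega(r))$ while $\beta(r)\not\to0$. So the growth hypothesis of Corollary \ref{crit}(1) is optimal.

\begin{proof}
We build trees $T_j$ with two marked leaves, called terminals. Let $T_0$ be an edge. To form $T_{j+1}$, take two copies of $T_j$ if $j\notin S$ and three if $j\in S$, and glue them at one terminal each. The free terminals of the first two copies are the terminals of $T_{j+1}$. Then $T_j$ has $2^j(3/2)^{s_j}$ edges and diameter $2^j$, and its terminals are at distance $2^j$. Identify $T_j$ with the first copy in $T_{j+1}$, keeping one terminal fixed throughout, and let $T_\infty$ be the union.

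Let $G$ be the strong product of $T_\infty$ with $k$ copies of $\mathbb Z$, whose metric is the maximum of the coordinate metrics. It contains $\mathbb N\times\mathbb Z^k$ isometrically, so $\asdim G\ge k+1$. The tree $T_\infty$ is a union of copies of $T_j$ meeting only at terminals, at most three at a time. Hence every ball of radius $2^j$ in $G$ has cardinality comparable to $2^{jn}(3/2)^{s_j}$. In particular
\begin{equation}\label{doubling}
|B_z(\kappa r)|\ge c'\kappa^{n+1}|B_x(r)|
\end{equation}
for all vertices $x,z$, all $r\ge1$ and $0<\kappa\le1$, where $0<c'=c'(n)\leq 1$.

Let $j\in S$ and $r=2^{j+3}$. The tree coordinate of any vertex $x$ lies in a copy of $T_{j+1}$, which has three vertices at mutual distance $2^{j+1}$. Taking their product with the corners of a cube in $\mathbb Z^k$, we get $3\cdot2^k$ points of $B_x(r/4)$ at mutual distance $r/4$.

Suppose that $B_x(r)$ is $\epsilon$-flat, with $\epsilon<c'\kappa^{n+1}$ and $\kappa\le1/2$. By \eqref{doubling} the image of $\psi$ meets the $\kappa r$-ball about each of these points. So some $n$-dimensional normed space has $3\cdot2^{n-1}$ points whose mutual distances are within $3\kappa$ of $1/4$. By Petty's theorem \cite{Pe}, an equilateral set in an $n$-dimensional normed space has at most $2^n$ points. By compactness we get a contradiction for a small enough $\kappa=\kappa(n)$. Thus $\beta(r)\ge c'\kappa^{n+1}$.
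\end{proof}

\section{Discussion and questions}

The exponent $p=2k+8$ comes from the rough estimates in Proposition \ref{flat}, and Theorem \ref{sharp} does not determine its best value. In the theorem of Bishop and Jones \cite{BJ}, with their notion of flatness, the exponent is $2$.

\begin{Qu}
What is the least $p$ for which Theorem \ref{main} holds? Can one take $p=2$ if the distortion of $\psi$ is measured in mean square?
\end{Qu}

Proposition \ref{volume} compares only two scales, so it also bounds the diameters of the sets in the covers. Its proof uses minimal separators and compactness, which are not available for Borel graphs in the same form.

\begin{Qu}
Does Proposition \ref{volume} hold for Borel colourings of locally finite Borel graphs?
\end{Qu}

\end{document}
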